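\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{fact}[lem]{Fact}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{claim}[lem]{Claim}
\newtheorem{question}[lem]{Question}
\newtheorem{example}[lem]{Example}

\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\qed}{\ \hfill$\square$\bigskip}
\newcommand{\oo}{^\circ}
\newcommand{\F}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}

\title{Optimal commutator width in groups definable in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

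\begin{abstract}
Let $A$ and $B$ be definably connected normal subgroups of a group definable in an o-minimal structure, with $[A,B]$ solvable of dimension $d$. We show that the commutator width $m$ of $[A,B]$ satisfies $m(m+1)/2\leq d$, and $m^2\leq d$ when $A=B$. Both bounds are optimal for every $d$; the previous bound was $m\leq d$. We also determine when $[A,B]$ is definable if one only assumes that $A$ normalizes $B$, a case left open by Baro, Jaligot and Otero.
\end{abstract}

{\em MSC2020}: 03C64; 20F12, 22E25.

\section{Introduction}

Commutators of connected subgroups of an algebraic group generate a closed subgroup, and they do so in boundedly many steps. For groups definable in o-minimal structures the situation is more delicate. An example of Conversano, a central extension of ${\rm PSL}_2(\R)$, has a derived subgroup which is not definable (see \cite{Co}). Baro, Jaligot and Otero isolated the following condition in order to exclude it.

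\begin{defi}{\bf \cite{BJO}}
A definable group satisfies $(*)$ if $H'$ is definable for each of its definably connected definable sections $H$ such that $Z(H)$ is infinite and $H/Z(H)$ is infinite, nonabelian and definably simple.
\end{defi}

They proved in \cite[Theorem 1.3]{BJO} that if two definable subgroups $A$ and $B$ normalize each other and $A\oo B\oo$ satisfies $(*)$, then $[A,B]$ is definable and $[A,B]\oo=[A\oo,B][A,B\oo]$. If moreover $A\oo$ or $B\oo$ is solvable, then $\dim [A,B]$ commutators suffice to write any element of $[A,B]\oo$.

Over a real closed field, Baro \cite{Ba} later removed $(*)$ for linear groups, and for connected normal subgroups of simply connected groups. He also bounded the commutator width of a connected linear group $G$ by $\dim G+\dim G'-\dim G''$. The related failure of definability of Levi subgroups is analyzed in \cite{CP,Co}. As far as we know, all the general bounds on the width obtained so far are linear in the dimension, and mutual normalization has not been relaxed beyond the special cases in \cite[Corollaries 5.4 and 9.3]{BJO}.

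Our main theorem gives the exact bound. Let
$$\tau(d)=\max\{m\in\mathbb{N} : m(m+1)/2\leq d\}\leq\sqrt{2d}.$$

\begin{theo}\label{main}
Let $A$ and $B$ be definable subgroups of a group definable in an o-minimal structure. Assume that they normalize each other and that $[A\oo,B\oo]$ is solvable. Then $[A\oo,B\oo]$ and $[A,B]$ are definable, and $[A,B]\oo=[A\oo,B][A,B\oo]$. Put $d=\dim[A\oo,B\oo]$ and $e=\dim[A,B]-d$.
\begin{itemize}
\item[$(a)$] Each element of $[A\oo,B\oo]$ is a product of at most $\tau(d)$ commutators $[a,b]$ with $(a,b)\in A\oo\times B\oo$.
\item[$(b)$] If $A\oo=B\oo$, then $\lfloor\sqrt d\rfloor$ such commutators suffice.
\item[$(c)$] Each element of $[A,B]\oo$ is a product of at most $\tau(d)+2\log_2(1+e/2)$ commutators $[a,b]$ with $(a,b)$ in $A\oo\times B$ or in $A\times B\oo$.
\end{itemize}
For every $d$, the bounds in $(a)$ and $(b)$ are attained in unipotent real algebraic groups.
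\end{theo}

The solvability hypothesis holds if $A\oo$ or $B\oo$ is solvable, and $(*)$ is not needed. The integer part of the bound in $(c)$ never exceeds the earlier bound $d+e$. Parts $(a)$ and $(b)$ also hold in real Lie groups, definable or not (Corollary \ref{lie}).

Our second theorem deals with the normalization assumption, which is the subject of \cite[Question 8.9]{BJO}. It also replaces $(*)$ by a necessary and sufficient condition.

\begin{theo}\label{oneside}
Let $A$ and $B$ be definable subgroups of a group definable in an o-minimal structure, with $A$ normalizing $B$. Let $E$ be the normal closure of $[A,B\oo]$ in $AB$. Let $M$ be the largest definably connected solvable definable normal subgroup of $AB$ contained in $[A,B]$.
\begin{itemize}
\item[$(a)$] The group $[A,B]$ is definable if and only if $EM/M$ has finite center. This is the case if $B\oo$ satisfies $(*)$.
\item[$(b)$] If $[A,B]$ is definable, then $[A,B]\oo=[A\oo,B]E$.
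\item[$(c)$] If $[A,B\oo]$ is solvable, then $[A,B]$ is definable, and each element of $[A,B]\oo$ is a product of at most $4\dim[A,B]$ elements $[a,b]^{\pm1}$ with $(a,b)\in A\times B$.
\end{itemize}
\end{theo}

The examples of Section \ref{final} account for the hypotheses. With one-sided normalization the width can equal the dimension. With no normalization, definability fails even in solvable groups. Without solvability, the width is not bounded by any function of the dimension.

The proof in \cite{BJO} adds up widths along a normal series, and a square root bound does not survive such an addition. We compare the group with its Lie algebra instead. For brackets, the bounds and their optimality amount to known results on affine spaces of matrices, due to Meshulam, de Seguins Pazzis and Rubei (see \cite{Me,dSP1,dSP2}). Our task is to transport them to groups which need not be linear or nilpotent and have no definable exponential map. Fr\'econ's linearity theorem \cite{Fr} allows us to reduce to a single real closed field. There we show that $[A\oo,B\oo]$ does have an exponential map, and that the exponential of one bracket is always one commutator.

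Section \ref{prelude} is purely algebraic, and Section \ref{omin} gathers the o-minimal tools. Theorem \ref{oneside} is proved in Section \ref{secdef}. Section \ref{secfield} contains the comparison with the Lie algebra, from which Theorem \ref{main} is derived in Section \ref{secmain}. Section \ref{final} is devoted to examples and complements.

\section{Prelude to brackets and commutators}\label{prelude}

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, so that
$$[a,bc]=[a,c][a,b]^c\quad\mbox{and}\quad[ab,c]=[a,c]^b[b,c].$$
The set of products of at most $n$ elements $[a,b]^{\pm1}$ with $(a,b)\in A\times B$ is denoted by $[A,B]_n$. The {\em width} of $[A,B]$ is the least $n$ with $[A,B]=[A,B]_n$. In this section $\F$ is a real closed field.

The first lemma is a case of the results on matrices mentioned in the introduction. Over $\F$ it has a short proof, which we include.

\begin{lem}\label{rank}
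Let $\omega:X\times Y\to W$ be a bilinear map of $\F$-vector spaces whose values span $W$, and let $d=\dim W$. Then each $w\in W$ is a sum of at most $\tau(d)$ values of $\omega$. If $X=Y$ and $\omega$ is alternating, then $\lfloor\sqrt d\rfloor$ values suffice.
\end{lem}
\proof
Write $w=\sum_{j=1}^m\omega(x_j,y_j)$ with $m$ minimal. For a symmetric $m\times m$ matrix $S$ put $\varphi(S)=\sum s_{jk}\omega(x_j,y_k)$. Then $\varphi(I)=w$, and $\varphi(S)$ is a sum of ${\rm rank}(S)$ values of $\omega$. A nonzero $S\in\ker\varphi$ would have a nonzero eigenvalue $\lambda\in\F$, and $w=\varphi(I-S/\lambda)$ would contradict minimality. So $\varphi$ is injective and $m(m+1)/2\leq d$.

In the alternating case, define $\varphi$ on Hermitian matrices over $\F(i)$ by
$$\varphi(S)=\sum{\rm Re}(s_{jk})\,\omega(x_j,y_k)+\frac12\sum{\rm Im}(s_{jk})\big(\omega(x_j,x_k)+\omega(y_j,y_k)\big).$$
For a column $v=p+iq$ one has
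$$\varphi(vv^*)=\omega\Big(\sum(p_jx_j+q_jy_j),\sum(p_jy_j-q_jx_j)\Big).$$
The same argument therefore applies, and gives $m^2\leq d$.
\qed

A {\em unipotent group} over $\F$ is a finite-dimensional nilpotent Lie algebra $\fr d$ with the Campbell--Hausdorff product; we write $D=\exp\fr d$. Let $D=D_1\geq D_2\geq\cdots$ be its lower central series. The quotients $W_k=D_k/D_{k+1}$ are vector spaces. For $k\geq2$, commutation induces a bilinear map $W_1\times W_{k-1}\to W_k$ whose values span $W_k$.

The next two lemmas use the classical method of successive approximation along this series (see \cite[Chapter 1]{Se}). The first one is well known; it is a nilpotent form of the first equation of Kashiwara and Vergne \cite{KV}.

\begin{lem}\label{sum}
If $w_1,\dots,w_m\in\fr d$, then $\exp(w_1+\cdots+w_m)=g_1\cdots g_m$, where each $g_j$ is conjugate in $D$ to $\exp w_j$.
\end{lem}
\proof
We may assume that the $w_j$ generate $\fr d$. The equality holds modulo $D_2$ with $g_j=\exp w_j$. Suppose that it holds modulo $D_k$, where $k\geq2$. Conjugating each $g_j$ by some $z_j\in D_{k-1}$ changes the product, modulo $D_{k+1}$, by $\sum[\bar w_j,\bar z_j]\in W_k$. Every element of $W_k$ has this form, because the $\bar w_j$ span $W_1$. So we can achieve equality modulo $D_{k+1}$.
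\qed

\begin{lem}\label{twogen}
Let $D=\exp\fr d$ be a unipotent subgroup of some group. Let $a$ and $b$ be elements which normalize $D$, act linearly on $\fr d$, and satisfy $[a,b]\in D$. Put $V=D/D'$. Suppose that $g\in D$ is such that
\begin{itemize}
\item[$(i)$] its image $\bar g$ generates $V$ as an $\F[a,b]$-module, and
\item[$(ii)$] $\bar g-\overline{[a,b]}\in(a-1)V+(b-1)V$.
\end{itemize}
Then $g=[a',b']$ for some $a'\in aD$ and $b'\in bD$.
\end{lem}
\proof
The actions of $a$ and $b$ on $W_k$ commute, and depend only on the cosets $aD$ and $bD$. Put $U_k=(a-1)W_k+(b-1)W_k$. For $u,v\in D_k$ we have
$$[au,bv]\equiv[a,b]\,[u,b]\,[a,v]\pmod{D_{k+1}}.$$
Thus, by moving $a$ and $b$ in their cosets, we can change $[a,b]$ modulo $D_{k+1}$ by any element of $U_k$. By $(ii)$ we may then assume that $[a,b]\equiv g$ modulo $D_2$.

Suppose that $[a,b]\equiv g$ modulo $D_k$, where $k\geq2$. Conjugating both $a$ and $b$ by $z\in D_{k-1}$ preserves their cosets, and changes $[a,b]$ modulo $D_{k+1}$ by $[\bar g,\bar z]$. To continue the induction it is enough to see that
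$$W_k=U_k+[\bar g,W_{k-1}].$$
The right-hand side is a subspace. By $(i)$, $W_k$ is spanned by the elements $[h\bar g,\bar z]$, where $h$ is a monomial in $a$ and $b$. Finally, $[h\bar g,\bar z]=h[\bar g,h^{-1}\bar z]$ is congruent to $[\bar g,h^{-1}\bar z]$ modulo $U_k$.
\qed

\begin{fact}\label{malcev}{\bf (Mal'cev; see \cite[Chapter 10]{Kh})}
A torsion-free divisible nilpotent group $N$ is the Campbell--Hausdorff group of a Lie $\Q$-algebra on the same set. Its sum and bracket are given by fixed group words with rational exponents. The ideals are the divisible normal subgroups, and $nxn^{-1}=e^{\ad n}(x)$.
\end{fact}

We denote the additive group of this Lie algebra by $N^+$. It is definable when $N$ is.

\section{Groups definable in o-minimal structures}\label{omin}

Definability now refers, with parameters, to a fixed o-minimal structure. A {\em connected} group will always be a definable and definably connected one. Quotient maps of definable groups have definable sections \cite[Theorem 7.2]{Ed}, so we treat definable quotients as definable groups. As in \cite{BJO}, $R(G)$ is the full solvable radical, which is definable and solvable. We use the following facts freely; the numbering of \cite{BJO} is that of the arXiv version.

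\begin{fact}\label{basic}\
\begin{itemize}
\item[$(a)$] A family of connected subgroups which normalize each other generates a connected subgroup $C$, which is the product of at most $\dim C$ of them \cite[Lemma 5.2]{BJO}.
\item[$(b)$] A definable abelian group of finite exponent is finite. A connected nilpotent group $H$ is divisible, and $H/Z(H)$ is torsion-free \cite[Section 4]{BJO}.
\item[$(c)$] If $H$ is a definable normal subgroup of a connected group and $H\oo$ is central, then $H$ is central \cite[Lemma 4.9]{BJO}.
\item[$(d)$] If $H$ is connected, then $H/R(H)$ is a finite direct product of infinite definably simple groups, each perfect and of finite commutator width \cite[Facts 6.2 and 6.3]{BJO}. The group $H/R\oo(H)$ is perfect \cite[Claim 3.1]{HPP}.
\item[$(e)$] If $H$ is connected and satisfies $(*)$, for instance if it is solvable, then $H'$ is connected \cite[Corollary 8.8]{BJO}.
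\item[$(f)$] In any abstract group, if $A$ normalizes $B$ and the indices $|A:C_A(B)|$ and $|B:C_B(A)|$ are finite, then $[A,B]$ is finite \cite[Lemma 2.2]{BJO}.
\end{itemize}
\end{fact}

If $H$ is connected, the set $\{[a,h]:h\in H\}$ contains $1$ and is definably connected in the group topology of \cite{Pi}. Hence, if a definable subgroup contains $[A,H]$, so does its connected component.

\begin{lem}\label{simple}
If a definable group $A$ acts definably and nontrivially by automorphisms on an infinite definably simple group $S$, then $[A,S]=S$.
\end{lem}
\proof
The subgroup $[A,S]$ is nontrivial and normal in $S$. If $S$ is not definably compact, it is abstractly simple in a saturated model \cite[Corollary 6.3]{PPS2}, hence in every model by compactness, and we are done.

Assume that $S$ is definably compact. By \cite[Fact 1.1]{HPP} and the adjoint representation, we may take $S=\Aut(\fr s)(\F)\oo$, where $\F$ is a definable real closed field and $\fr s$ is a compact simple Lie algebra defined over the real algebraic numbers. A definable automorphism of $S$ is conjugation by its differential. So $A$ acts through a nontrivial definable subgroup of the definably compact group $\Aut(\fr s)(\F)$. By \cite{EO}, this subgroup has an element of some finite order $p>1$.

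The compact Lie group $\Aut(\fr s)(\R)$ has finitely many conjugacy classes of elements $\alpha$ of order $p$. For each such $\alpha$, the abstractly simple group $S(\R)$ is the union of the compact sets $[\alpha,S(\R)]_n$. By Baire's theorem and compactness it equals one of them. A single $n$ thus works for all $\alpha$ of order $p$, and this first-order statement transfers to $\F$.
\qed

\begin{cor}\label{index}
A connected group $H$ has no proper subgroup of finite index, definable or not.
\end{cor}
\proof
Let $Q$ be a finite quotient of $H$. As $R\oo(H)$ has a series with divisible factors, its image in $Q$ is trivial. So we may assume that $R\oo(H)=1$, and then $R(H)=Z(H)$. Each simple factor of $H/Z(H)$ has a nontrivial connected abelian subgroup \cite{Pi}. This subgroup is divisible, and its conjugates generate the factor by Lemma \ref{simple}. Hence $Z(H)$ maps onto $Q$. Since $H$ is perfect, $Q=1$.
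\qed

The next lemma is responsible for the logarithm in Theorem \ref{main}. It rests on the familiar averaging argument for fixed spaces of finite linear groups.

\begin{lem}\label{log}
Let a finite group $F$ act by definable automorphisms on a connected abelian group $V$, with $[V,F]=V$. Then $V=\sum_{j=1}^k(b_j-1)V$ for some $b_1,\dots,b_k\in F$ with $k\leq\log_2(1+\dim V)$.
\end{lem}
\proof
For an idempotent $\epsilon\in\Q[F]$ put $\delta(\epsilon)=\dim(n\epsilon)V$, where $n\geq1$ clears denominators. The function $\delta$ is additive on orthogonal idempotents and invariant under conjugation by units. Primitive idempotents in the same simple factor of $\Q[F]$ are conjugate. So there are an integer $q\geq1$ and a rational representation $\rho$ of $F$ with ${\rm rank}\,\rho(\epsilon)=q\delta(\epsilon)$ for all $\epsilon$. We view $\rho$ as a real orthogonal representation.

For $H\leq F$ let $f(H)=\dim V-\dim[V,H]$. This is the value of $\delta$ at $|H|^{-1}\sum_{h\in H}h$, so the fixed space of $\rho(H)$ has dimension $qf(H)$. Suppose that $f(H)>0$, and let $P$ be the orthogonal projection on that space. For $b\in F$, the operator $P\rho(b)P$ has norm at most $1$ and fixes the fixed vectors of $\langle H,b\rangle$. Thus
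$${\rm tr}(P\rho(b)P)\geq q\big(2f(\langle H,b\rangle)-f(H)\big).$$
These traces add up to $0$, because $f(F)=0$, and the trace for $b=1$ is positive. So one of them is negative, and for that $b$ we get $f(\langle H,b\rangle)+1\leq(f(H)+1)/2$.

Starting from $H=1$, we reach $H=\langle b_1,\dots,b_k\rangle$ with $f(H)=0$ and $2^k\leq1+\dim V$. Then $V=[V,H]=\sum(b_j-1)V$.
\qed

We end this section with a construction which discards part of the center without changing the commutators.

\begin{lem}\label{star}
Let $G=AB$, where $A$, $B$ and $N=[A,B]$ are connected normal subgroups, and let $Z\leq Z(G)$ be definable. There is a definable section $G^*=A^*B^*$ of $G\times G\times G$, with $A^*$ and $B^*$ connected and normal, and a definable exact sequence
$$1\to N\to G^*\to A/(A\cap Z)\times B/(B\cap Z)\to1,$$
such that $A^*\times B^*$ and $A\times B$ have the same set of commutators in $N$. If $A=B$, there is a definable automorphism $\sigma$ of $G^*$ with $\sigma^2=1$ which exchanges $A^*$ and $B^*$ and fixes $N$ pointwise.
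\end{lem}
\proof
Since $A$ and $B$ commute modulo $N$, the set
$$\{(a,b,g)\in A\times B\times G: g\in abN\}$$
is a group. Let $G^*$ be its quotient by the central subgroup of all $(z,z',zz')$ with $z\in A\cap Z$ and $z'\in B\cap Z$. Let $A^*$ and $B^*$ be the images of the subgroups $b=1$ and $a=1$, and embed $N$ by $n\mapsto(1,1,n)$. The assertion on commutators follows from $N\leq A\cap B$ and
$$[(a,1,an),(1,b,bn')]=(1,1,[an,bn']).$$
For $\sigma$, exchange the first two coordinates.
\qed

\section{One-sided normalization}\label{secdef}

In this section $A$ and $B$ are definable, $A$ normalizes $B$, and $G=AB$. We put $N=[A,B]$, a normal subgroup of $G$. The set of commutators $[a,b]$ is invariant under $A$, and $[a,b]^c=[a,c]^{-1}[a,bc]$ for $c\in B$. So every $G$-conjugate of such a commutator lies in $[A,B]_2$.

\begin{lem}\label{abelian}
Let $K\leq B$ be a connected normal subgroup of $G$ with $[A,K]$ nontrivial and solvable. Then $G$ has a nontrivial connected abelian normal subgroup $C$ contained in $[A,B]_{4\dim C}$.
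\end{lem}
\proof
It suffices to find, inside an abelian normal subgroup of $G$, a nontrivial connected subgroup $U$ whose conjugates all lie in $[A,B]_4$. These conjugates then generate a suitable $C$, by Fact \ref{basic}$(a)$.

Take $K$ of minimal dimension, and let $P$ be the smallest definable normal subgroup of $G$ containing $[A,K]$. Then $P$ is connected and $P\leq R(K)$. If $K_1<K$ is connected and normal in $G$, then $A$ centralizes $K_1$ by minimality. As $C_G(K_1)$ is definable and normal, $P$ centralizes $K_1$ too.

\medskip\noindent{\bf Case $P<K$.}
Then $P$ is abelian and centralized by $A$. So for $k\in K$ the map $a\mapsto[a,k]$ is a homomorphism from $A$ to $P$. Suppose that all these maps vanish on $A\oo$. Their values then have order dividing $|A/A\oo|$, and hence lie in a finite set. Each $a\in A$ has finitely many $K$-conjugates, and so centralizes the connected group $K$, a contradiction. We can therefore take $U=\{[a,k]:a\in A\oo\}$ for some $k$.

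\medskip\noindent{\bf Case $P=K$.}
Then $K$ is solvable, so $K'$ is connected and proper, and $K'\leq Z(K)$. If $K$ is abelian, take $U=\{[a,k]:k\in K\}$ with $a\in A\setminus C_A(K)$. Otherwise $Z(K)<P$, so some $c=[a,k]$ lies outside $Z(K)$. We then take $U=\{c^{-1}c^h:h\in K\}$, which is a subgroup of $K'$.
\qed

\begin{lem}\label{last}
If $A$ centralizes $B\oo$, then $N$ is definable and $N\oo\subseteq[A,B]_{\dim N}$.
\end{lem}
\proof
The normal subgroup $C_G(B\oo)$ contains $A$, hence $N$. Also $A\oo$ acts trivially on $B/B\oo$. So for $b\in B$, the map $a\mapsto[a,b]$ is a homomorphism from $A\oo$ to $Z(B\oo)$. By Fact \ref{basic}$(a)$, $[A\oo,B]$ is connected and its width is at most its dimension. It has finite index in $N$ by Fact \ref{basic}$(f)$.
\qed

\noindent{\bf Proof of Theorem \ref{oneside}.}
For $(c)$, argue by induction on $\dim B$. If $[A,B\oo]=1$, use Lemma \ref{last}. Otherwise apply Lemma \ref{abelian} with $K=B\oo$, and the induction hypothesis in $G/C$.

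For $(b)$, the group $[A\oo,B]E$ is normal in $G$ and contained in $N\oo$. It has finite index in $N$ by Fact \ref{basic}$(f)$, applied in the abstract quotient. So it equals $N\oo$ by Corollary \ref{index}.

We turn to $(a)$. The group $M$ exists by Fact \ref{basic}$(a)$, and passing to $G/M$ we may assume that $M=1$. Let $\pi$ be the projection of $B\oo$ on $B\oo/R(B\oo)=S_1\times\cdots\times S_k$. The simple factors $S_i$ are permuted by $G$.

\begin{claim}
The group $\pi(E)$ is a product of some of the $S_i$, and $A$ centralizes the others.
\end{claim}
\proof
Suppose that $A$ does not centralize $S_i$. If $A$ normalizes $S_i$, then $S_i\leq\pi([A,B\oo])$ by Lemma \ref{simple}. If some $a\in A$ moves $S_i$, then $[[a,s],t]=[s,t]$ for $s,t\in S_i$, and the same inclusion holds because $S_i$ is perfect. Thus $\pi([A,B\oo])$ is the product of the factors not centralized by $A$. Now take normal closures.
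\qed

Let $J$ be the connected component of the preimage of the product of the factors outside $\pi(E)$. It is normal in $G$, and $[A,J]\leq R(B\oo)$. Since $M=1$, Lemma \ref{abelian} shows that $A$ centralizes $J$. Hence so does $E$. Put
$$L=\big(\pi^{-1}(\pi(E))\cap C_G(J)\big)\oo.$$
This is a connected normal subgroup of $G$, and it contains $E$.

\begin{claim}
We have $L=EZ(L)$ and $E=L'$.
\end{claim}
\proof
The group $(L\cap\ker\pi)\oo$ lies in $J$, so it is central in $L$. By Fact \ref{basic}$(c)$, and since $\pi(L)=\pi(E)$ is centerless, $L\cap\ker\pi=Z(L)$. Hence $L=EZ(L)$ and $L'\leq E$.

By Fact \ref{basic}$(d)$, $L=L'Z\oo(L)$, and $Z\oo(L)\leq J$. The definable group $JL$ has finite index in $B\oo$, so $B\oo=JL=JL'$. For $a\in A$, $j\in J$ and $l\in L'$ we have $[a,jl]=[a,l]\in L'$. Thus $E\leq L'$.
\qed

In particular $Z(E)=E\cap Z(L)$. If $X$ is one of $N$ and $E$ and is definable, then $(X\cap Z(L))\oo\leq M=1$, so $Z(E)$ is finite. Taking $X=N$ proves necessity. If $B\oo$ satisfies $(*)$, then so does $L$, and we can take $X=E=L'$ by Fact \ref{basic}$(e)$.

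Conversely, suppose that $Z(E)$ is finite. If $r$ is the commutator width of $L/Z(L)$, then $E=[L,L]_rZ(E)$ is definable. Lemma \ref{last}, applied in $G/E$, shows that $N$ is definable.
\qed

\section{Groups over a real closed field}\label{secfield}

In this section the structure expands a real closed field $\F$. We use the Lie theory of \cite[Section 2]{PPS1}, and gothic letters for Lie algebras. Recall that connected subgroups are determined by their Lie algebras, and homomorphisms from connected groups by their differentials. Kernels, intersections, and stabilizers of vectors or subspaces in definable representations have the expected Lie algebras. It follows that two connected subgroups commute exactly when their Lie algebras do, and that $\ker\Ad=Z(G)$ for $G$ connected. It also follows that solvable groups have solvable Lie algebras, and that a connected group with nilpotent Lie algebra is nilpotent.

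A {\em vector group} is a group definably isomorphic to some $(\F^n,+)$. Definable subgroups of $\F^n$ are subspaces, so definable additive maps between vector groups are linear, and definable quotients of vector groups are vector groups. In a definable abelian group, any sum of vector subgroups is thus a vector group.

\begin{lem}\label{vector}
Let $P$ and $Q$ be connected normal subgroups of a definable group, with $[P,Q]\leq Z(P)$. Then $[P,Q]$ is a vector group. In particular, if a connected group $H$ acts definably on a connected abelian group $W$, then $\sum_{h\in H}(h-1)W$ is a vector group.
\end{lem}
\proof
For $p\in P$, the map $\Ad p-1$ sends $\fr q$ into $\Lie Z(P)$, on which $P$ acts trivially. Hence $p\mapsto(\Ad p-1)|_{\fr q}$ is a definable homomorphism into a vector space. Its kernel is $C_P(Q)$, so $P/C_P(Q)$ is a vector group. The homomorphisms $p\mapsto[p,q]$, for $q\in Q$, factor through this group, and their images generate $[P,Q]$. For the last assertion, work in $W\rtimes H$.
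\qed

For the rest of the section, $G=AB$ with $A$ and $B$ connected and normal, and $N=[A,B]$ is solvable. By Theorem \ref{oneside}, $N$ and the commutator subgroups appearing in the next proof are connected.

\begin{prop}\label{unipotent}
The group $N$ is definably isomorphic to a unipotent group over $\F$, and $\fr n=[\fr a,\fr b]$.
\end{prop}
\proof
The ideal $[\fr a,\fr b]\subseteq\fr n$ is solvable and contained in $[\fr g,\fr g]$. It therefore annihilates every finite-dimensional simple $\fr g$-module \cite[I, \S5.3]{Bo}. So the actions of $A$ and $B$ commute on each composition factor of the adjoint representation. Thus $\Ad N$ is unitriangular, and $N$ is nilpotent.

Lemma \ref{vector}, applied in quotients of $G$, shows that the factors of the series
$$N\geq[N,G]\geq N'\geq[N',N]\geq[[N',N],N]\geq\cdots$$
are vector groups. So $N$ is torsion-free, and Fact \ref{malcev} applies. We need the stronger statement that $N^+$ itself is a vector group.

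Let $V$ be the largest vector subgroup of $N^+$. By Lemma \ref{vector} it contains $(g-1)N^+$ for all $g\in G$. For $n\in N$, the operator $\ad n$ is the logarithm of a conjugation, so its image lies in $V$. Hence $V$ is an ideal. It is thus a normal subgroup of $G$, and $N/V$ is central in $G/V$. In particular $[\fr g,\fr n]\subseteq\fr v$.

Let $\fr h$ be a Cartan subalgebra of $\fr g$ \cite[VII, \S2]{Bo}, and $H$ the connected component of its stabilizer in $G$. As $\fr h$ is self-normalizing, $\Lie H=\fr h$, and so $H$ is nilpotent. Put $A_0=(A\cap H)\oo$, $B_0=(B\cap H)\oo$ and $N_0=[A_0,B_0]$.

\begin{claim}
$N_0\leq V$.
\end{claim}
\proof
Apply Lemma \ref{star} to $A_0B_0$ and its center. The resulting group $A_0^*B_0^*$ is connected and nilpotent. It is torsion-free, by Fact \ref{basic}$(b)$ and because $N_0$ is. In its Mal'cev Lie algebra, $N_0$ is the smallest ideal modulo which $A_0^*$ and $B_0^*$ commute. So it is the sum of the subgroups $(\ad b)A_0^*$ for $b\in B_0^*$. The operators $\ad b$ and $e^{\ad b}-1$ have the same image on $A_0^*$. Lemma \ref{vector}, for the action of $B_0^*$ on $(A_0^*)^+$, now shows that $N_0^+$ is a vector group.
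\qed

The Jacobi identity and $\fr g=\fr a+\fr b$ give $[[\fr g,\fr a],\fr b]\subseteq[\fr g,\fr n]\subseteq\fr v$, and similarly $[\fr a,[\fr g,\fr b]]\subseteq\fr v$. The Fitting decomposition for $\fr h$ gives $\fr a=(\fr a\cap\fr h)+[\fr h,\fr a]$, and likewise for $\fr b$. Hence
$$[\fr a,\fr b]\subseteq[\fr a\cap\fr h,\fr b\cap\fr h]+\fr v\subseteq\fr n_0+\fr v=\fr v.$$
So $A$ and $B$ commute modulo $V$, that is, $N=V$.

The Mal'cev bracket on the vector group $N^+$ is definable and biadditive, hence $\F$-bilinear. Thus $N$ is unipotent, and we have a definable $G$-equivariant bijection $\exp:\fr n\to N$. Finally, $\exp[\fr a,\fr b]$ is a definable normal subgroup modulo which $A$ and $B$ commute, so it equals $N$.
\qed

The following proposition is the central step.

\begin{prop}\label{bracket}
For all $x\in\fr a$ and $y\in\fr b$, there are $a\in A$ and $b\in B$ with $\exp[x,y]=[a,b]$.
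\end{prop}
\proof
Put $w=[x,y]$. Let $\fr d\subseteq\fr n$ be the derived algebra of the Lie algebra generated by $x$ and $y$. Let $D=\exp\fr d$ and $V=D/D'=\fr d/[\fr d,\fr d]$. The image $\bar w$ of $w$ generates $V$ under $\ad x$ and $\ad y$. So $V=\F\bar w+V_0$, where
$$V_0=(\ad x)V+(\ad y)V.$$

Choose a connected group $L$ of minimal dimension such that $D\leq L\leq N_G(D)$ and $x,y\in\fr l$. (The connected component of $N_G(D)$ has these properties.) The images of $x$ and $y$ in $\Lie(L/D)$ commute, so they lie in the Lie algebra of their common stabilizer. By minimality this stabilizer is $L/D$. They therefore lie in $\Lie Z(L/D)$, and minimality shows that $L/D$ is abelian. In the same way, $L$ stabilizes $V_0$ and acts trivially on $V/V_0$.

Put $A_1=(A\cap L)\oo$ and $B_1=(B\cap L)\oo$. Both contain $D$, and $x\in\fr a_1$, $y\in\fr b_1$. Commutation induces a map
$$\beta:A_1\times B_1\to V/V_0$$
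which is a homomorphism in each variable and depends only on cosets modulo $D$. Let $\Omega$ be the definable set of pairs $(a,b)\in A_1\times B_1$ such that
$$\F[a,b]\,\bar w=V\quad\mbox{and}\quad(a-1)V+(b-1)V=V_0,$$
where $\F[a,b]$ is the algebra of operators generated by $a$ and $b$. By Lemma \ref{twogen}, it suffices to show that $\beta$ takes the value $\bar w+V_0$ on $\Omega$.

\begin{claim}\label{generic}
The complement of $\Omega$ in $A_1\times B_1$ has dimension less than $\dim(A_1\times B_1)$.
\end{claim}
\proof
Take definable $C^1$ curves $a(t)$ in $A_1$ and $b(t)$ in $B_1$ through $1$, with velocities $x$ and $y$ at $t=0$. The operators $(\Ad a(t)-1)/t$ and $(\Ad b(t)-1)/t$ map $V$ to $V_0$, and tend to $\ad x$ and $\ad y$. Spanning is an open condition, so $(a(t),b(t))\in\Omega$ for small $t\neq0$. A suitable product of two minors then gives a nonzero function $f$ on $A_1\times B_1$, polynomial in the entries of $\Ad a$ and $\Ad b$, which vanishes outside $\Omega$.

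We check that the zero set of $f$ has empty interior. Otherwise, after a translation, $f$ vanishes near the identity. The polynomial functions of degree at most $\deg f$ form a finite-dimensional definable representation of $A_1\times B_1$ under translations. Consider the subspace of those which vanish near the identity. They all vanish on one neighborhood, so the stabilizer of this subspace is open. By connectedness it is the whole group. Then all translates of $f$ vanish at the identity, and $f=0$, a contradiction.
\qed

If $V=V_0$, any pair in $\Omega$ will do. Otherwise $V/V_0$ is a line spanned by the class of $\bar w$. Then $\beta$ is nontrivial, since $x$ and $y$ do not commute modulo the preimage of $V_0$ in $\fr d$. For $a$ outside a proper definable subgroup of $A_1$, the homomorphism $\beta(a,\cdot)$ is onto. So every fiber of $\beta$ over a nonzero value has codimension $1$. By Claim \ref{generic}, only finitely many of these fibers can miss $\Omega$.

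Consequently $\beta(a,b)=n\bar w+V_0$ for some integer $n\geq1$ and some $(a,b)\in\Omega$. As $A_1/D$ is divisible, there is $c\in A_1$ with $c^n\in aD$. On $V$ we have $\F[a]\subseteq\F[c]$ and $(a-1)V\subseteq(c-1)V\subseteq V_0$. Thus $(c,b)\in\Omega$, and $\beta(c,b)=\bar w+V_0$.
\qed

\begin{cor}\label{field}
Each element of $N$ is a product of at most $\tau(\dim N)$ commutators $[a,b]$ with $(a,b)\in A\times B$. Suppose that a definable automorphism $\sigma$ of $G$ with $\sigma^2=1$ exchanges $A$ and $B$ and fixes $N$ pointwise. Then $\lfloor\sqrt{\dim N}\rfloor$ commutators suffice.
\end{cor}
\proof
Conjugates of commutators $[a,b]$ are again such commutators. So by Lemma \ref{sum} and Proposition \ref{bracket}, if $w\in\fr n$ is a sum of $m$ brackets from $\fr a\times\fr b$, then $\exp w$ is a product of $m$ commutators. Now apply Lemma \ref{rank} to the bracket $\fr a\times\fr b\to\fr n$. For the second assertion, apply it to $\omega(x,y)=[x,d\sigma(y)]$ on $\fr a\times\fr a$. This map is alternating, because
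$$\omega(x,y)=d\sigma(\omega(x,y))=[d\sigma(x),y]=-\omega(y,x).$$
\qed

\section{Main theorem}\label{secmain}

We return to an arbitrary o-minimal structure.

\begin{fact}\label{frecon}{\bf \cite{Fr}}
If $G$ is connected, then $G/Z(G)$ is definably isomorphic to a direct product $H_1\times\cdots\times H_k$, where each $H_i$ is a definable subgroup of ${\rm GL}_{n_i}(\F_i)$ for a definable real closed field $\F_i$.
\end{fact}

A definable real closed field $\F$ has dimension $1$, and is o-minimal when equipped with all definable subsets of its powers (see \cite{Pi,PPS1}). Any real closed field definable in this induced structure is definably isomorphic to $\F$ \cite{OPP}.

Call a definable set {\em $\F$-internal} if it is in definable bijection with a subset of some $\F^n$. By definable choice in $\F$, definable images of such sets are $\F$-internal. If an infinite set is internal to both $\F$ and $\F'$, then an interval of $\F'$ is $\F$-internal. Hence so is $\F'$, and the two fields are definably isomorphic.

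\bigskip
\noindent{\bf Proof of Theorem \ref{main}.}
The group $[A,B\oo]$ is normal in $AB$ and lies in $(A\cap B)\oo$. The latter is solvable, because its derived subgroup lies in $[A\oo,B\oo]$. The assertions on definability and connected components thus follow from Theorem \ref{oneside}. It also shows that $[A\oo,B\oo]$, $[A\oo,B]$ and $[A,B\oo]$ are connected.

\medskip\noindent{\bf Parts $(a)$ and $(b)$.}
We may assume that $A$ and $B$ are connected. Put $G=AB$ and $Z=Z(G)$, and decompose $G/Z$ as in Fact \ref{frecon}. Grouping factors, we may assume that no two of the $\F_i$ are definably isomorphic. Let $P_i$ be the connected component of the preimage of $H_i$.

\begin{claim}
We have $[P_i,P_j]=1$ for $i\neq j$. Each connected subgroup $X$ of $G/Z$ is the product of its projections on the $H_i$.
\end{claim}
\proof
Since $[P_i,P_j]\leq Z$, this group is a finite product of images of homomorphisms $p\mapsto[p,q]$ with $q\in P_j$. These factor through $H_i$. So $[P_i,P_j]$ is connected and $\F_i$-internal. By symmetry it is $\F_j$-internal, and hence trivial.

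Let $X_i$ be the projection of $X$ on $H_i$. By Goursat's lemma, $X_i/(X\cap H_i)$ is definably isomorphic to a section of $\prod_{j\neq i}H_j$. It therefore has a finite series in which each factor is internal both to $\F_i$ and to another $\F_j$. So it is finite, and trivial by connectedness.
\qed

Put $A_i=(A\cap P_iZ)\oo$ and $B_i=(B\cap P_iZ)\oo$. By the claim, $A=A_1\cdots A_k(A\cap Z)$, and likewise for $B$. Moreover, for $a_i\in A_i$ and $b_i\in B_i$,
$$[a_1\cdots a_k,\,b_1\cdots b_k]=[a_1,b_1]\cdots[a_k,b_k].$$
So $[A,B]$ is the product of the pairwise commuting groups $N_i=[A_i,B_i]$, and a number of commutators which suffices for every $N_i$ suffices for $[A,B]$.

By Theorem \ref{oneside}, $N_i$ is connected and has finite width. Commutation factors through $H_i\times H_i$, so $N_i$ is $\F_i$-internal. Apply Lemma \ref{star} to $A_iB_i$ and its central subgroup $Z\cap A_iB_i$. The resulting group is an extension of one $\F_i$-internal group by another. Using a definable section, we see that it is $\F_i$-internal. Corollary \ref{field} applies to it, in the structure induced on $\F_i$. As $\dim N_i\leq d$, this proves $(a)$. If $A=B$, then $A_i=B_i$, and the automorphism $\sigma$ of Lemma \ref{star} gives $(b)$.

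\medskip\noindent{\bf Part $(c)$.}
Work modulo $[A\oo,B\oo]$. Then $V=[A\oo,B]$ lies in $A\oo\cap B\oo$, and so is central in $A\oo B\oo$. The finite group $F=B/B\oo$ acts on $V$. For $a\in A\oo$, the map $b\mapsto[a,b]$ induces a homomorphism $F\to V/[V,F]$. The images generate $V/[V,F]$, which thus has finite exponent and is trivial. By Lemma \ref{log}, each element of $V$ is a product of at most $\log_2(1+e_1)$ commutators from $A\oo\times B$, where $e_1=\dim V$.

Symmetrically, modulo $[A\oo,B]$, each element of $[A,B]\oo$ is a product of at most $\log_2(1+e_2)$ commutators from $A\times B\oo$, where $e_2=e-e_1$. We conclude with $(a)$ and the inequality $(1+e_1)(1+e_2)\leq(1+e/2)^2$.

\medskip\noindent{\bf Optimality.}
We use the standard extremal spaces of matrices (see \cite{dSP1,dSP2}). For $(a)$, let $m=\tau(d)$. Let $W$ be the space of real $m\times m$ matrices modulo the strictly upper triangular ones; it has dimension $m(m+1)/2$. Define a group law on $\R^m\times\R^m\times W$ by
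$$(u,v,w)(u',v',w')=(u+u',\,v+v',\,w+w'+uv'^{\,T}).$$
The subgroups $A=\{v=0\}$ and $B=\{u=0\}$ are normal. Their commutators are the classes of the matrices $uv^T$, so $[A,B]=W$. All matrices in the class of $I$ are invertible, so this class requires $m$ commutators.

For $(b)$, let $m=\lfloor\sqrt d\rfloor$. Let $W$ be the space of alternating $2m\times2m$ matrices modulo those of the form
$$\begin{pmatrix}P&U\\-U^T&0\end{pmatrix},\qquad P\mbox{ alternating, }U\mbox{ strictly upper triangular.}$$
Then $\dim W=m(2m-1)-m(m-1)=m^2$. Define a group law on $\R^{2m}\times W$ by
$$(u,w)(u',w')=\big(u+u',\,w+w'+\tfrac12(uu'^{\,T}-u'u^T)\big).$$
The derived subgroup is $W$, and commutators are classes of matrices of rank at most $2$. The class of $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ consists of invertible matrices, so it requires $m$ commutators.

In both cases, a direct product with three-dimensional Heisenberg groups raises the dimension of the commutator subgroup to exactly $d$, without lowering the width.
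\qed

\section{Further remarks and questions}\label{final}

In Lie groups the exponential map is available from the start, and the argument becomes shorter.

\begin{cor}\label{lie}
Let $A$ and $B$ be connected normal Lie subgroups of a connected real Lie group $G$, with $[A,B]$ solvable of dimension $d$. Then $[A,B]$ has width at most $\tau(d)$, and at most $\lfloor\sqrt d\rfloor$ if $A=B$.
\end{cor}
\proof
We may assume that $G$ is simply connected. The ideal $[\fr a,\fr b]$ is nilpotent, as in Proposition \ref{unipotent}. The corresponding normal subgroup $[A,B]$ is closed and simply connected, hence unipotent. It remains to prove the analogue of Proposition \ref{bracket}, whose notation we keep.

Put $a=\exp(tx)$ and $b=\exp(y/t)$. For all but countably many real $t$, the operators $\Ad a$ and $\ad x$ generate the same unital algebra on $V$, and $(a-1)V=(\ad x)V$; similarly for $b$ and $y$. The Lie algebra generated by $x$ and $y$ is nilpotent of class at most $2$ modulo the preimage of $V_0$. So $[a,b]\in D$ has image $\bar w+V_0$ in $V/V_0$, and Lemma \ref{twogen} applies. We conclude with Lemmas \ref{rank} and \ref{sum}.
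\qed

The linear growth in Theorem \ref{oneside}$(c)$ cannot be avoided, even in unipotent groups.

\begin{example}\rm
Let $V_d$ be the space of real polynomials of degree at most $d$, on which $\R$ acts by translating the variable $X$. In $V_d\rtimes\R$, take $A=\R X^d$ and the normal subgroup $B=V_{d-1}\rtimes\R$. The commutators are the polynomials $s((X+t)^d-X^d)$, and $[A,B]=V_{d-1}$ has dimension $d$. Suppose that
$$1=\sum_{i=1}^ms_i\big((X+t_i)^d-X^d\big),$$
where we may take the $t_i$ distinct and nonzero. Then $\sum s_it_i^j=0$ for $1\leq j<d$. If $m<d$, a Vandermonde determinant forces all $s_i$ to vanish. So the width is exactly $d$.
\end{example}

The next two examples are classical. The first shows that some normalization is needed for definability.

\begin{example}\rm
Over a nonarchimedean real closed field, let $A$ and $B$ be the groups of rotations of the plane about two points at distance $1$. Each $[a,b]$ is a translation of length at most $4$. So $[A,B]$ is a nontrivial group of translations, each of length bounded by some integer. It is not a subspace, and hence is not definable.
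\end{example}

The second shows that solvability cannot simply be dropped from the bounds on the width, a possibility raised in \cite[Question 8.10]{BJO}.

\begin{example}\rm
Let $z$ generate the center of the universal cover of ${\rm PSL}_2(\R)$. By the Milnor--Wood inequality \cite{Wo}, if $z^k$ is a product of $m$ commutators, then $|k|\leq2m$. So the central involution of the $2n$-fold cover requires at least $n/2$ commutators. These covers all have dimension $3$, and are isomorphic to semialgebraic groups \cite[Section 2.1]{HPP}.
\end{example}

\begin{rem}
For any connected group $G$, Theorem \ref{main} applies to $N=[G,R\oo(G)]$. The commutator width of $G$ therefore exceeds that of $G/N$, a central extension of a semisimple group, by at most $\tau(\dim N)$.
\end{rem}

We do not know whether the two remaining bounds are exact.

\begin{question}
Can the logarithmic term in Theorem \ref{main}$(c)$ be improved? Can the constant $4$ in Theorem \ref{oneside}$(c)$ be replaced by $1$?
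\end{question}

\end{document}
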